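# Counting Laws for Bounded Staleness: k-Atomicity in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replicated data stores often let reads return stale values. A standard bound on staleness is $k$-atomicity, under which every read returns one of the $k$ latest values. The $k$-atomicity-verification problem asks whether a recorded history with distinct written values has this property. Polynomial algorithms were known for $k\le 2$, and for larger $k$ only on restricted histories. In this paper, we solve the problem for all histories and all $k$. We associate a weighted dependency graph with each history, and prove that the history is $k$-atomic exactly when no cycle has mean weight above $k$. The proof carries the method of laws and least solutions of Cerone, Gotsman and Yang from relations to integers. We then obtain a deterministic algorithm that runs in $O(n\,\mathrm{polylog}\,n)$ time on $n$ operations, independently of $k$. The problem remains polynomial when every read has its own bound.

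## 1 Introduction

Replicated data stores commonly answer a read before all replicas have seen the latest write. Their clients may therefore obtain old values, and need to know how old these can be. Aiyer, Alvisi and Bazzi [1] proposed *$k$-atomicity* for this purpose: the operations must admit a total order, compatible with real time, in which every read returns one of the last $k$ values written. The case $k=1$ is linearisability [13]. Testing a store against this guarantee raises two problems: (i) to decide whether a recorded history is $k$-atomic, which is called *$k$-atomicity verification* ($k$-AV); (ii) to describe the patterns responsible for a violation. As is standard, we assume that writes store distinct values. Without this assumption, the problem is NP-complete already for $k=1$ [8].

Figure 1 shows a history with four writes and two reads. It is 3-atomic, as the order $w_1\,w_2\,r_1\,w_3\,w_4\,r_2$ shows. Suppose that it were 2-atomic. Since $r_2$ follows all four writes, at most one write can follow $w_2$, and real time forces $w_4$ to do so. Hence $w_3$ precedes $w_2$. Real time then gives the order $w_1,w_3,w_2,r_1$, in which $r_1$ is too stale.

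| Operation | $w_1$ | $w_2$ | $w_3$ | $w_4$ | $r_1$ (reads $w_1$) | $r_2$ (reads $w_2$) |
|---|---|---|---|---|---|---|
| Start | 0 | 1 | 3 | 6 | 5 | 9 |
| Finish | 2 | 4 | 7 | 8 | 10 | 11 |

*Figure 1. A history that is 3-atomic but not 2-atomic.*

Gibbons and Korach [8] solved 1-AV in $O(n\log n)$ time. Following a partial result of Golab, Li and Shah [11], the same bound was obtained for 2-AV by Golab, Hurwitz and Li [9]. For larger $k$, the best results known to us are two algorithms of Golab, Li, López-Ortiz and Nishimura [10]. The first takes $O(n^2+nk\log k)$ time, but requires every write to have a read of its value that starts after the write finishes. The second takes $O(n^2)$ time if both $k$ and the concurrency among writes are bounded by constants. These works leave the complexity of $k$-AV open for every fixed $k\ge3$.

A similar search for a total order arises in transactional consistency models. Cerone, Gotsman and Yang [4] showed how to eliminate it for a class of such models. They derive laws that every witness satisfies, and collect them in a system of inequalities over a dependency graph. They then extend the least solution, when it is acyclic, to a witness. Their laws rely on a read returning the latest write visible to it, which forces an order between two writes. For $k\ge2$, a read only bounds the *distance* between two writes.

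In this paper, we apply their method with integer unknowns in place of relations. We reduce $k$-AV to arranging the writes (§2), and extract from the history a weighted *staleness graph* that does not depend on $k$ (§3). We then prove counting laws that connect the two (§4) and show that these laws are complete (§5). It follows that the least $k$ for which a history is $k$-atomic equals

$$\max\{1,\lceil\lambda\rceil\},\qquad\text{where $\lambda$ is the maximum cycle mean of its staleness graph.}$$

The graph may have quadratically many edges, but its cycles can be tested in near-linear time (§6). This settles $k$-AV, even when $k$ is part of the input, and also improves the running times for both special cases of [10]. Finally, we give a polynomial algorithm for histories in which each read requests its own bound (§B).

## 2 Histories and Abstract Executions

We consider a single register, since $k$-atomicity can be checked for each register separately [9]. We write $[m]$ for $\{1,\dots,m\}$, and $k$ is always a positive integer. Running times refer to a word RAM in which timestamps and values can be compared in constant time.

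**Histories.** A history records when each operation ran and which write each read observed.

**Definition 1.** A *history* $H$ is a finite nonempty set of read and write operations. Each operation $o$ has a start time $s(o)$ and a finish time $f(o)>s(o)$. Each read $r$ has a *source* write $\mathrm{src}(r)\in H$, with $s(\mathrm{src}(r))\le f(r)$. For a write $w$ we put $\mathrm{src}(w)=w$. The *real-time* and *write-read* relations are

$$\mathsf{RT}=\{(o,o')\mid f(o)<s(o')\},\qquad \mathsf{WR}=\{(\mathrm{src}(r),r)\mid r\text{ is a read}\}.$$

Because written values are distinct, sources can be found by sorting. An input in which some read has no source, or finishes before its source starts, is rejected at once. An initial value is modelled by a write that precedes all other operations. Throughout, $H$ has $n$ operations, of which $m$ are writes.

**Bounded Staleness.** Staleness is measured in a total order on the operations.

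**Definition 2.** An *abstract execution* of $H$ is a strict total order $\mathsf{AR}$ on $H$ that contains $\mathsf{RT}\cup\mathsf{WR}$. It is *$k$-atomic* if, for every read $r$, at most $k-1$ writes lie strictly between $\mathrm{src}(r)$ and $r$. A history is *$k$-atomic* if it has a $k$-atomic abstract execution.

### 2.1 Arrangements of Writes

A write must take effect before any read of its value finishes. As in [8, 9], we therefore consider the *due time*

$$d(w)=\min\{f(o)\mid \mathrm{src}(o)=w\}.$$

We sort the writes by nondecreasing due time, breaking ties arbitrarily, and **identify them with $1,\dots,m$ in this order**. For an operation $o$, let $p(o)$ be the number of writes due before $o$ starts. Thus, for every write $u$,

$$u\le p(o)\iff d(u)<s(o). \tag{1}$$

For writes $u,w$, we write $u\prec w$ if $u\le p(w)$, and $u\preceq w$ if $u\prec w$ or $u=w$. Definition 1 gives $s(w)\le d(w)$, so $p(w)<w$. Hence $u\prec w$ implies $u<w$. The relation is transitive, because $u\prec v\prec w$ gives $u<v\le p(w)$.

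**Definition 3.** A *$k$-arrangement* of $H$ is an injection $\pi$ from $[m]$ to the positive integers such that:

- **(P1)** $\pi(u)<\pi(w)$ whenever $u\prec w$;
- **(P2)** $\pi(u)<\pi(\mathrm{src}(r))+k$ for every read $r$ and every write $u\le p(r)$.

We call $\pi(w)$ the *slot* of $w$. Slots may be left empty.

**Proposition 4.** *If $H$ is $k$-atomic, then some permutation of $[m]$ is a $k$-arrangement. Conversely, from any $k$-arrangement one can construct a $k$-atomic abstract execution in $O(n\log n)$ time.*

Reductions to an ordering of the writes also underlie [9, 10]. We prove this version in §C.

## 3 Staleness Graphs

Condition (P2) prevents a write from being placed too early. By (P1), the same restriction applies to all its $\prec$-successors. Our graph records both the direct and the inherited restrictions.

**Definition 5.** The *horizon* of a write $w$ is

$$h(w)=\max\{p(o)\mid o\in H,\ \mathrm{src}(o)\preceq w\}\in\{0,\dots,m\}.$$

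The *staleness graph* $G_H$ has vertex set $[m]$ and an edge $x\to y$ whenever $x\le h(y)$. The weight of this edge is the *rank* of $y$ among the successors of $x$:

$$\mathrm{rk}(x,y)=\bigl|\{w\in[y]\mid x\to w\}\bigr|.$$

The *mean* of a cycle is its total weight divided by its number of edges. Loops count as cycles. We let $\lambda(H)$ be the largest mean of a cycle, or $0$ if there is no cycle.

Every weight lies in $[m]$. The horizons can be computed in $O(n\log n)$ time. Indeed, binary search gives each $p(o)$. If $b(w)$ is the largest $p(o)$ with $\mathrm{src}(o)=w$, then $h(w)$ is the maximum of $b(w)$ and $b(1),\dots,b(p(w))$, which is available from prefix maxima.

**Example.** In Figure 1 the writes are already sorted by due time. Their $p$-values are $0,0,1,2$, while $p(r_1)=2$ and $p(r_2)=4$. The horizons are $2,4,2,4$, and Figure 2 gives the graph. The cycle $2\to4\to2$ has the largest mean, namely $5/2$.

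| $\mathrm{rk}(x,y)$ | $y=1$ | $y=2$ | $y=3$ | $y=4$ |
|---|---|---|---|---|
| $x=1$ or $2$ | 1 | 2 | 3 | 4 |
| $x=3$ or $4$ | no edge | 1 | no edge | 2 |

*Figure 2. The staleness graph of the history in Figure 1.*

**Specification of Bounded Staleness by Cycles.** We can now state the main result.

**Theorem 6.**

1. *A history $H$ is $k$-atomic if and only if every cycle of $G_H$ has mean at most $k$. Thus the least such $k$ is $\max\{1,\lceil\lambda(H)\rceil\}$.*
2. *Given $H$ and $k$, one can compute either a $k$-atomic abstract execution of $H$ or a cycle of $G_H$ of mean greater than $k$. This takes $O(n\log^{10}n)$ time deterministically, or $O(n\log^4n\log\log n)$ expected time with a Las Vegas algorithm. Computing the least $k$ costs a further factor $O(\log n)$.*

We prove the "only if" direction of part 1 in §4, the "if" direction in §5, and part 2 in §6. The only external results used are the shortest-path algorithms quoted in Theorem 12. They are not needed for polynomial time.

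## 4 Counting Laws for Bounded Staleness

We now connect arrangements with staleness graphs.

**General Methodology.** Following [4], we first look for inequalities that all witnesses satisfy, and then combine them along a cycle. We state the inequalities for the *frontier* of an injection $\pi$, defined by

$$M^\pi_0=0,\qquad M^\pi_y=\max_{u\le y}\pi(u)\quad(y\in[m]).$$

Thus $M^\pi_y$ is the slot by which the first $y$ writes have all been placed. Requiring two writes to have different slots is a disjunctive constraint on $\pi$. On the frontier, its consequences are linear inequalities. Figure 3 lists the laws we need.

| | **(a) Laws of the history** |
|---|---|
| (a.1) | $u\prec w\implies u<w$ |
| (a.2) | $u\prec w\implies h(u)\le h(w)$ |
| (a.3) | $x'\le x$ and $x\to y\implies x'\to y$ and $\mathrm{rk}(x',y)\ge\mathrm{rk}(x,y)$ |
| | **(b) Laws of a $k$-arrangement $\pi$** |
| (b.1) | $y\le M^\pi_y$ |
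| (b.2) | $M^\pi_y\le M^\pi_{y+1}$ for $y<m$ |
| (b.3) | $x\to w\implies M^\pi_x<\pi(w)+k$ |
| (b.4) | $x\to y\implies M^\pi_x+\mathrm{rk}(x,y)-k\le M^\pi_y$ |

*Figure 3. Counting laws. The variables $u,w,x,x',y$ range over $[m]$.*

**Presentation of the Laws.** Law (a.1) was proved in §2.1. For (a.2), transitivity shows that $\mathrm{src}(o)\preceq u\prec w$ implies $\mathrm{src}(o)\preceq w$. Law (a.3) holds because every successor of $x$ is a successor of each $x'\le x$. Law (b.1) holds because the writes in $[y]$ occupy $y$ distinct positive slots, and (b.2) is immediate.

**Proof of Law (b.3).** Since $x\le h(w)$, there is an operation $o$ with $x\le p(o)$ whose source $v$ satisfies $v\preceq w$. Let $u\le x$. If $o$ is a read, then (P2) gives $\pi(u)<\pi(v)+k$. If $o$ is a write, then $u\prec v$, and (P1) gives the same inequality. Also, $\pi(v)\le\pi(w)$ by (P1). Taking the maximum over $u\le x$ proves the law. ∎

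**Proof of Law (b.4).** Consider the $\mathrm{rk}(x,y)\ge1$ writes $w\le y$ with $x\to w$. By (b.3) and the definition of the frontier, each satisfies

$$M^\pi_x-k<\pi(w)\le M^\pi_y.$$

Their slots are distinct integers, so $\mathrm{rk}(x,y)\le M^\pi_y-M^\pi_x+k$. ∎

**Applications.** Law (b.4) turns every cycle into a lower bound on staleness.

**Theorem 7.** *If $H$ is $k$-atomic, then every cycle of $G_H$ has mean at most $k$.*

**Proof.** Take a $k$-arrangement from Proposition 4, and sum (b.4) along a cycle $x_0\to\dots\to x_\ell=x_0$. The frontier terms cancel, leaving $\sum_{i<\ell}\mathrm{rk}(x_i,x_{i+1})\le k\ell$. ∎

For $k=1$, every violation is already witnessed by two writes and their reads [8]. In §A we use Theorem 7 to exhibit arbitrarily large minimal violations for each $k\ge2$.

## 5 Characterisation of k-Atomic Histories

For the converse, we replace the frontier by integer unknowns $X_1,\dots,X_m$. The system $\mathsf{System}_k(H)$ of Figure 4 keeps the three laws of part (b) that mention no individual slot.

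$$
\begin{aligned}
y&\le X_y &&\text{for } y\in[m] &&\text{(S1)}\\
X_y&\le X_{y+1} &&\text{for } y\in[m-1] &&\text{(S2)}\\
X_x+\mathrm{rk}(x,y)-k&\le X_y &&\text{for every edge } x\to y &&\text{(S3)}
\end{aligned}
$$

*Figure 4. The system of inequalities $\mathsf{System}_k(H)$.*

**Theorem 8.**

- **Soundness:** *the frontier of any $k$-arrangement solves $\mathsf{System}_k(H)$.*
- **Completeness:** *for any solution $X$ of $\mathsf{System}_k(H)$, there is a $k$-arrangement $\pi$ with $\pi(y)\le X_y$ for all $y$. Given $X$ and the horizons, it can be computed in $O(m\log m)$ time.*

We first deduce Theorem 6(1), for which we need to know when the system is solvable. Define the *value* of a walk $x_0\to\dots\to x_\ell$ in $G_H$, where $\ell\ge0$, to be

$$x_0+\sum_{i<\ell}\bigl(\mathrm{rk}(x_i,x_{i+1})-k\bigr).$$

**Proposition 9.** *Suppose that every cycle of $G_H$ has mean at most $k$. Then the walks ending at any vertex $z$ have a maximum value $L_z$, and $X_y=\max_{z\le y}L_z$ is the least solution of $\mathsf{System}_k(H)$.*

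**Proof.** Deleting a cycle from a walk does not decrease its value. Hence the maximum is attained among the finitely many walks without repeated vertices.

The walk consisting of $y$ alone gives (S1), and (S2) holds by definition. For (S3), let $x\to y$, and choose $x'\le x$ with $X_x=L_{x'}$. By (a.3), $x'\to y$ is an edge, and we can append it to an optimal walk ending at $x'$. Therefore

$$X_y\ge L_y\ge L_{x'}+\mathrm{rk}(x',y)-k\overset{\text{(a.3)}}{\ge}X_x+\mathrm{rk}(x,y)-k.$$

If $X'$ is any solution, then (S1) and (S3) give $X'_z\ge L_z$, by induction along an optimal walk. Hence $X'\ge X$ by (S2). ∎

**Proof of Theorem 6(1).** One direction is Theorem 7. Suppose that every cycle has mean at most $k$. Proposition 9 gives a solution of $\mathsf{System}_k(H)$, Theorem 8 gives a $k$-arrangement, and Proposition 4 gives a $k$-atomic abstract execution. ∎

It remains to prove Theorem 8.

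**Proof of Theorem 8 (Soundness).** The three inequalities are laws (b.1), (b.2) and (b.4). ∎

For completeness, we build an arrangement one write at a time. A solution $X$ determines an earliest permitted slot for each write, and we put the write in the first free slot from there.

**Definition 10.** Let $\rho$ map $[m]$ to the positive integers. The *greedy placement* $\pi_\rho$ is defined for $y=1,\dots,m$ in turn: $\pi_\rho(y)$ is the least integer that is at least $\rho(y)$ and differs from $\pi_\rho(1),\dots,\pi_\rho(y-1)$.

This is an injection with $\pi_\rho\ge\rho$. The following facts about it are familiar from unit-time scheduling [14]. We prove them in §C.

**Proposition 11.**

1. *If $u<w$ and $\rho(u)\le\rho(w)$, then $\pi_\rho(u)<\pi_\rho(w)$.*
2. *For every $y$, there are an integer $t\ge1$ and a set $B$ with $y\in B\subseteq[y]$ such that $\rho(w)\ge t$ for all $w\in B$, and $\pi_\rho(y)=t+|B|-1$.*
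3. *The placement $\pi_\rho$ can be computed in $O(m\log m)$ time.*

Part 2 attributes a late placement to a set of competing writes. Since the successor sets of $G_H$ are nested, a single instance of (S3) counts all of them.

**Proof of Theorem 8 (Completeness).** Put $X_0=0$, so that $X_0\le X_1\le\dots\le X_m$. Define

$$\rho(w)=\max\{1,\ X_{h(w)}-k+1\},\qquad \pi=\pi_\rho.$$

The time bound follows from Proposition 11(3). We verify three properties.

*The bound $\pi(y)\le X_y$.* Take $t$ and $B$ from Proposition 11(2). If $t=1$, then $\pi(y)=|B|\le y\le X_y$ by (S1).

Suppose that $t>1$. Choose $z\in B$ with the smallest horizon, and put $x=h(z)$. From $\rho(z)\ge t>1$ we obtain $t\le X_x-k+1$. In particular $x\ne0$, because $X_0-k+1\le0$. Every $w\in B$ has $h(w)\ge x$, and so $x\to w$. As $y\in B\subseteq[y]$, it follows that $x\to y$ and $|B|\le\mathrm{rk}(x,y)$. Consequently,

$$\pi(y)=t+|B|-1\le X_x-k+\mathrm{rk}(x,y)\overset{\text{(S3)}}{\le}X_y.$$

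*Condition (P1).* Let $u\prec w$. Laws (a.1) and (a.2) give $u<w$ and $h(u)\le h(w)$. Since $X$ is nondecreasing, $\rho(u)\le\rho(w)$. Proposition 11(1) gives $\pi(u)<\pi(w)$.

*Condition (P2).* Let $r$ be a read with source $w$, and let $u\le p(r)$. Then $u\le h(w)$, so

$$\pi(u)\le X_u\le X_{h(w)}\le\rho(w)+k-1<\pi(w)+k.\qquad∎$$

For the history of Figure 1 and $k=3$, the least solution is $X=(1,2,3,4)$. It gives $\rho=(1,2,1,2)$ and $\pi=(1,2,3,4)$, which is the order of writes used in §1.

## 6 Solving the System in Near-Linear Time

Theorem 6(1) already puts $k$-AV in polynomial time: it suffices to run the Bellman–Ford algorithm on $G_H$ with edge lengths $k-\mathrm{rk}(x,y)$. To go faster, we use the following refinements of the algorithm of Bernstein, Nanongkai and Wulff-Nilsen [2].

**Theorem 12 ([12, Theorem 1.1]; [3, Theorem 1]).** *Consider a directed graph with $N$ vertices, all reachable from a given source, and $E$ edges with integer lengths in $[-W,W]$. One can either find a negative cycle or compute all distances from the source:*

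1. *deterministically, in $O(E\log^8N\log(NW))$ time;*
2. *by a Las Vegas algorithm, in $O((E+N\log\log N)\log^2N\log(NW))$ expected time.*

**A Sparse Graph.** The graph $G_H$ can have $m^2$ edges, so we represent its edges by paths in a sparse graph. Such representations are known for unit-Monge matrices [5], which include matrices of dominance counts such as our ranks. We give a direct construction from a range tree, which also ensures that non-edges are represented by no path.

Split $[m]$ recursively into a lower and an upper half until singletons remain. Call the resulting intervals, including $[m]$, *blocks*. List the writes of each block by nonincreasing horizon, breaking ties by index. A *cell* is a pair $(I,Q)$, where $I$ is a block and $Q$ is a nonempty prefix of its list, viewed as a set. If $J$ is a half of $I$, then $Q\cap J$ is a prefix of the list of $J$. Moreover, $Q_x=\{w\mid x\to w\}$ is a prefix of the list of $[m]$.

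The vertices of the graph $\Gamma_k(H)$ are the writes, the cells and a source $\sigma$. Figure 5 gives its edges, each of which carries an integer *gain*.

| From | To | Gain | Present when |
|---|---|---|---|
| $\sigma$ | write $y$ | $y$ | always |
| write $x$ | $([m],Q_x)$ | $-k$ | $Q_x\ne\emptyset$ |
| $(I,Q)$ | $(I_0,Q\cap I_0)$ | $0$ | $Q\cap I_0\ne\emptyset$ |
| $(I,Q)$ | $(I_1,Q\cap I_1)$ | $\lvert Q\cap I_0\rvert$ | $Q\cap I_1\ne\emptyset$ |
| $(\{y\},\{y\})$ | write $y$ | $1$ | always |

*Figure 5. The edges of $\Gamma_k(H)$. Here $I_0$ and $I_1$ are the lower and upper halves of a non-singleton block $I$.*

**Proposition 13.** *The graph $\Gamma_k(H)$ has size $O(m\log(2m))$ and can be built from the horizons within this time. For writes $x,y$, it has a nonempty walk from $x$ to $y$ whose interior vertices are all cells if and only if $x\to y$. That walk is unique and has gain $\mathrm{rk}(x,y)-k$.*

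**Proof.** There are at most $\lceil\log_2m\rceil+1$ levels of blocks. Each level has at most $m$ cells, and each cell has at most two outgoing edges. To build the graph, sort the list of $[m]$ and represent each prefix by its length. Binary search finds each $Q_x$. One scan of the list of a block $I$ produces the lists of its halves and the numbers $|Q\cap I_0|$ for all prefixes $Q$.

A walk of the stated kind must visit exactly the cells $(I,Q_x\cap I)$, where $I$ descends through the blocks containing $y$. All these sets are nonempty if and only if $y\in Q_x$, that is, $x\to y$. The lower halves skipped during the descent partition $[y-1]$. The gain is therefore

$$-k+|Q_x\cap[y-1]|+1=\mathrm{rk}(x,y)-k.\qquad∎$$

**Proof of Theorem 6(2).** All ranks are at most $m$, so every history is $m$-atomic by part 1. We may thus assume $k\le m$. Compute the horizons, build $\Gamma_k(H)$, and discard the cells not reachable from $\sigma$. Apply Theorem 12 with the negated gains as lengths. Here $N,E=O(n\log n)$ and $W\le n$, which gives the stated running times.

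Edges between cells lead to smaller blocks, so every cycle of $\Gamma_k(H)$ visits a write. By Proposition 13, cutting a negative cycle at its writes gives a closed walk of $G_H$ of mean greater than $k$. We decompose this walk into cycles and return one of mean greater than $k$.

Conversely, any cycle of $G_H$ of mean greater than $k$ gives a closed walk of negative length in $\Gamma_k(H)$. So if there is no negative cycle, Proposition 9 applies. By Proposition 13, walks from $\sigma$ to a write $z$ correspond to walks of $G_H$ ending at $z$, with gain equal to value. Hence $L_z=-\mathrm{dist}(\sigma,z)$, and prefix maxima give the least solution. Theorem 8 and Proposition 4 turn it into a $k$-atomic abstract execution in $O(n\log n)$ further time.

The least $k$ is found by binary search in $[m]$. ∎

A simpler implementation avoids Theorem 12. One Bellman–Ford round on $G_H$ amounts to one pass through the cells, from larger blocks to smaller ones. Since $m$ rounds suffice, this decides $k$-AV in $O(n\log n+m^2\log m)$ time.

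## 7 Conclusion

We have characterised $k$-atomicity by the cycle means of a single graph, and derived a near-linear algorithm that certifies either answer. To our knowledge, this is the first polynomial algorithm for $k$-AV on unrestricted histories for any $k\ge3$. Two natural generalisations are NP-complete: allowing repeated values [8], and giving weights to the writes [9]. For $k\le2$, the algorithms of [8, 9] remain faster by logarithmic factors. We do not know whether $O(n\log n)$ time is achievable for all $k$.

**Related Work.** The plan of our proof is due to Cerone, Gotsman and Yang [4]: derive laws, solve a system of inequalities, and construct a witness incrementally. Their framework assumes that reads return the latest visible write, and they do not consider bounded staleness.

The closest work on $k$-AV is [9, 10]. Due times are endpoints of the zones of Gibbons and Korach [8]. Golab et al. [10] treat $k$-AV as a layout problem akin to graph bandwidth. Their first algorithm builds on the greedy method of Kleitman and Vohra [15] for interval graphs, and its hypothesis implies $h(w)\ge w$ for every write. Our argument places no condition on the horizons.

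Several of our tools come from scheduling. Greedy placement is a form of the earliest-deadline rule [14]. Dürr and Hurand [6], and López-Ortiz and Quimper [16], express counting conditions for equal-length jobs as difference constraints. There the window of each job is part of the input, whereas here both its ends are unknowns. The iteration in §B resembles the deadline modification of Garey and Johnson [7]. Sparse graphs that realise unit-Monge matrices as distances are due to Chang, Gawrychowski, Mozes and Weimann [5].

## A Examples of Long Anomalies

No finite list of forbidden sub-histories can replace the cycle condition when $k\ge2$.

**Proposition 14.** *For all $k\ge2$ and $\ell\ge1$, there is a history with $m=(\ell+1)(k-1)+2$ writes that is not $k$-atomic, but becomes $k$-atomic when any one write is deleted together with its reads.*

**Proof.** Put $g(w)=w+1$ for $w<\ell$, $g(\ell)=m$, and $g(w)=1$ for $w>\ell$. Write $w$ runs from time $0$ to time $w$. It has one read, which runs from $g(w)+\frac12$ to $m+1$. Then $d(w)=w$, the relation $\prec$ is empty, and $h=g$. The cycle

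$$1\to m\to\ell\to\ell-1\to\dots\to1$$

has one edge of weight $m$, followed by $\ell$ edges of weight $1$. Its mean is $(m+\ell)/(\ell+1)=k+1/(\ell+1)$. By Theorem 7, the history is not $k$-atomic.

Now delete write $j$ and its read, keeping the names of the other writes. By Proposition 4, it suffices to find an injection with $\pi(u)<\pi(w)+k$ for all remaining writes $u,w$ such that $u\le g(w)$.

If $j>\ell$, put $\pi(i)=i(k-1)+1$ for $i\le\ell$, and fill the other slots of $[m-1]$ arbitrarily. The condition holds for $w<\ell$ because $\pi(w+1)=\pi(w)+k-1$. It holds for $w=\ell$ because $m-1=\pi(\ell)+k-1$, and for $w>\ell$ because $\pi(1)=k$.

If $j\le\ell$, use consecutive slots in the order $1,\dots,j-1,\ \ell+1,\dots,m,\ j+1,\dots,\ell$. Then $u\le g(w)$ implies $\pi(u)\le\pi(w)+1<\pi(w)+k$. ∎

## B Reads with Individual Bounds

A store may let each read $r$ request its own bound $k_r\ge1$, so that linearisable and stale reads occur in one history. Say that $H$ *meets its bounds* if it has an abstract execution with at most $k_r-1$ writes strictly between each read $r$ and its source. We may assume $k_r\le m$.

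An *arrangement* is now defined as in Definition 3, with $k_r$ in place of $k$. Proposition 4 is proved in this generality in §C. A single horizon no longer summarises the restrictions on a write, but we can still compute a least solution by iteration.

**Theorem 15.** *Whether a history meets its bounds can be decided deterministically in $O(n^3\log n)$ time.*

**Proof.** Put $k_w=0$ for every write $w$. For a vector $X=(X_0,\dots,X_m)$ of nonnegative integers with $X_0=0$, define

$$\rho_X(w)=\max\{X_{p(o)}-k_o+1\mid \mathrm{src}(o)=w\}.$$

The term $o=w$ shows that $\rho_X(w)\ge1$. Unfolding (P1) and (P2), we see that an injection $\pi$ into the positive integers is an arrangement if and only if

$$\pi\ge\rho_{M^\pi}. \tag{2}$$

Here and below, functions and vectors are compared pointwise.

We claim that greedy placement minimises the whole frontier:

$$\text{if $\pi$ is an injection with $\pi\ge\rho$, then } M^{\pi_\rho}\le M^\pi. \tag{3}$$

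Given $y$, take $t$ and $B$ from Proposition 11(2). On $B\subseteq[y]$, the injection $\pi$ takes $|B|$ distinct values, all at least $t$. Hence $M^\pi_y\ge t+|B|-1=\pi_\rho(y)$. Since $M^\pi$ is nondecreasing, (3) follows.

Let $F(X)$ be the frontier of the greedy placement for $\rho_X$. If $X\le Y$, then $\rho_X\le\rho_Y\le\pi_{\rho_Y}$, so $F(X)\le F(Y)$ by (3). Therefore the sequence given by $X^0=0$ and $X^{i+1}=F(X^i)$ is nondecreasing. The algorithm computes this sequence. It rejects as soon as an entry exceeds $m$, and otherwise accepts on reaching a fixed point.

Suppose that it accepts with $X=F(X)$. Then $\pi=\pi_{\rho_X}$ has frontier $X$ and satisfies (2). By Proposition 4, $H$ meets its bounds.

Conversely, suppose that $H$ meets its bounds. By Proposition 4, some permutation $\pi$ of $[m]$ is an arrangement. By (2) and (3), $F(M^\pi)\le M^\pi$. Induction gives $X^i\le M^\pi$ for all $i$. No entry of $M^\pi$ exceeds $m$, so the algorithm does not reject.

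Every round except the last increases the sum of the entries while keeping it at most $m^2$. There are thus at most $m^2+1$ rounds, each taking $O(n+m\log m)$ time. ∎

## C Additional Proofs

**Proof of Proposition 4.** We allow an individual bound $k_r\ge1$ for each read $r$.

Let $\mathsf{AR}$ be an abstract execution that meets the bounds, and let $\pi(w)$ be the position of $w$ among the writes in $\mathsf{AR}$. Suppose that $u\le p(o)$. By (1), some operation $o'$ with source $u$ finishes before $o$ starts. Either $o'=u$ or $(u,o')\in\mathsf{WR}$, so $u$ precedes $o$ in $\mathsf{AR}$.

If $o$ is a write, this proves (P1). Suppose that $o$ is a read $r$ with source $w$. If $\pi(u)\le\pi(w)$, then (P2) is immediate. Otherwise the writes in positions $\pi(w)+1,\dots,\pi(u)$ all lie strictly between $w$ and $r$. Hence $\pi(u)-\pi(w)\le k_r-1$, which is (P2).

Conversely, let $\pi$ be an arrangement. Extend it to the reads by

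$$\pi(r)=\max\{\pi(\mathrm{src}(r)),\ M^\pi_{p(r)}\}.$$

Let $\mathsf{AR}$ order the operations by slot. Within a slot, the write comes first, followed by the reads in order of start time, with ties broken arbitrarily. This takes $O(n\log n)$ time, and clearly $\mathsf{WR}\subseteq\mathsf{AR}$.

The writes strictly between $\mathrm{src}(r)$ and $r$ have distinct slots in the interval $(\pi(\mathrm{src}(r)),\pi(r)]$. By (P2), $\pi(r)\le\pi(\mathrm{src}(r))+k_r-1$, so there are at most $k_r-1$ of them.

It remains to show that $\mathsf{RT}\subseteq\mathsf{AR}$. Let $f(o)<s(o')$. We have $\pi(o)=\pi(u)$ for a write $u$ such that $u=\mathrm{src}(o)$ or $u\le p(o)$. In both cases $d(u)\le f(o)<s(o')$, so $u\le p(o')$ by (1).

- If $o'$ is a write, then $u\prec o'$, and (P1) gives $\pi(o)<\pi(o')$.
- If $o'$ is a read, then $\pi(o)\le M^\pi_{p(o')}\le\pi(o')$. If the slots are equal, then $o$ is either the write of that slot or a read with $s(o)<s(o')$.

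In each case $o$ precedes $o'$ in $\mathsf{AR}$. ∎

**Proof of Proposition 11.**

1. Once $u$ has been placed, all slots from $\rho(u)$ to $\pi_\rho(u)$ are occupied. The write $w$ is placed later, in a free slot that is at least $\rho(w)\ge\rho(u)$. This slot must exceed $\pi_\rho(u)$.

2. Consider the moment just after $y$ is placed. Let $t\ge1$ be least such that all slots $t,\dots,\pi_\rho(y)$ are occupied, and let $B$ be the set of their occupants. Then $y\in B\subseteq[y]$ and $|B|=\pi_\rho(y)-t+1$. Suppose that some $w\in B$ had $\rho(w)\le t-1$. Then $t>1$, and slot $t-1$ is free by the choice of $t$. It was also free when $w$ was placed, so $\pi_\rho(w)\le t-1$. This contradicts $w\in B$.

3. Store the maximal intervals of occupied slots in a balanced search tree. If $\rho(y)$ lies in one of them, place $y$ immediately after that interval. Otherwise place it at $\rho(y)$. Then merge the new slot with the at most two adjacent intervals. Each write requires a constant number of tree operations. ∎
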